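\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\title[Sufficient density conditions for lattice orbits of Bergman kernels]{Sufficient density conditions for lattice orbits of Bergman kernels on bounded symmetric domains of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_\alpha$ be the holomorphic discrete series on a weighted Bergman space of an irreducible bounded symmetric domain, and let $\Gamma$ be a lattice. Caspers and van Velthoven proved that $\delta=|\Gamma_z|\vol(G/\Gamma)d_{\pi_\alpha}$ is at most $1$ if the Bergman kernel $k^{(\alpha)}_z$ is cyclic for $\Gamma$, and at least $1$ if it generates a Riesz sequence. This paper proves converses on every such domain. Given $\theta>0$, if the orbit $\Gamma z$ is sufficiently separated, then $\delta\le1-\theta$ implies cyclicity (and the frame property for cocompact $\Gamma$), while $\delta\ge1+\theta$ implies the Riesz property. The separation required is independent of $\Gamma$, $z$ and $\alpha$, so the critical value $1$ is optimal in every rank. In rank at least two, the cyclicity statement holds at almost every point for all but finitely many conjugacy classes of lattices. In rank one, no margin $\theta$ is needed.
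\end{abstract}

\maketitle

\section{Introduction}
Fix an irreducible bounded symmetric domain $\Omega$ of rank $r$ and genus $n+1$, and let $G$ be the identity component of its automorphism group. For each $\alpha>n$, the weighted Bergman space $A^2_\alpha=A^2_\alpha(\Omega)$ carries a projective discrete series representation $\pi_\alpha$ of $G$, with formal dimension $d_{\pi_\alpha}$. Write $k_z^{(\alpha)}$ for the reproducing kernel at $z\in\Omega$. For a lattice $\Gamma\le G$, let $\Gamma_z$ be the stabilizer of $z$, let $\Lambda_z$ represent the cosets in $\Gamma/\Gamma_z$, and put
\[
\delta(\alpha):=|\Gamma_z|\,\vol(G/\Gamma)\,d_{\pi_\alpha}.
\]
As $\alpha$ runs through $(n,\infty)$, this number increases continuously from $0$ to $\infty$.

\subsection{Density conditions}
Let $p_z$ be the projection onto the vectors on which $\Gamma_z$ acts by the same scalars as on $k_z^{(\alpha)}$. The kernel is \emph{$p_z$-separating} if $Tp_z=0$ for every $T\in\pi_\alpha(\Gamma)''$ that annihilates it. The starting point is the following result of Caspers and van Velthoven.

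\begin{theorem}[\cite{CV}]\label{thm:CV}
Let $\Gamma\le G$ be a lattice, $z\in\Omega$ and $\alpha>n$.
\begin{enumerate}[(i)]
\item If $k_z^{(\alpha)}$ is cyclic for $\pi_\alpha|_\Gamma$, in particular if its orbit is a frame, then $\delta(\alpha)\le1$.
\item If $k_z^{(\alpha)}$ is $p_z$-separating, in particular if $(\pi_\alpha(\gamma)k_z^{(\alpha)})_{\gamma\in\Lambda_z}$ is a Riesz sequence, then $\delta(\alpha)\ge1$.
\end{enumerate}
\end{theorem}

The statements on frames and Riesz sequences were extended to unimodular groups in \cite{vV}. On the unit disk, converses are due to Perelomov \cite{Per}, Seip \cite{Seip}, Kelly-Lyth \cite{KL} and Jones \cite{Jones}. Their proofs use that a discrete set in one variable is a divisor. No converse appears to have been published for any other domain, and in \cite{CV} the conditions for frames and Riesz sequences are expected not to be sufficient in several variables.

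The available sufficient conditions in higher rank fix $\alpha$ and then require a very dense or a very sparse set \cite{CR,Roch,CP}. They say nothing near $\delta=1$.

\subsection{Coherent states}
Call a subset of $\Omega$ \emph{$R$-separated} if its distinct points are at invariant distance at least $R$. The first main result is a converse to Theorem \ref{thm:CV} for separated orbits.

\begin{theorem}\label{thm:cyclic}
For each $0<\theta<1$, there is $R=R(\Omega,\theta)$ such that the following holds for every lattice $\Gamma\le G$, every $z\in\Omega$ whose orbit $\Gamma z$ is $R$-separated, and every $\alpha>n$.
\begin{enumerate}[(i)]
\item If $\delta(\alpha)\le1-\theta$, then $k_z^{(\alpha)}$ is cyclic for $\pi_\alpha|_\Gamma$.
\item If $\delta(\alpha)\ge1+\theta$, then $k_z^{(\alpha)}$ is $p_z$-separating.
\end{enumerate}
If $r=1$, the same holds with $\theta=0$.
\end{theorem}

The point is that $R$ does not depend on $\alpha$, so that the same orbit is treated on both sides of the critical weight. The hypothesis involves only a ball of radius $R$ around $z$. The lattice may have cusps, torsion and short geodesics, and no assumption on its spectral gap is made.

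Examples are plentiful. Given any lattice $\Gamma_0$ and any $z$, residual finiteness provides a normal subgroup $\Gamma_1$ of finite index with $\Gamma_1z$ being $R$-separated. Then $\Gamma=\Gamma_1(\Gamma_0)_z$ satisfies the hypothesis and has the same stabilizer as $\Gamma_0$. Hence neither bound in Theorem \ref{thm:CV} can be improved, for any $\Omega$ and any stabilizer that occurs.

\subsection{Frames and Riesz sequences}
The second main result is the stable form of the first.

\begin{theorem}\label{thm:frame}
For $0<\theta<1$, the constant $R$ in Theorem \ref{thm:cyclic} can be chosen so that, in addition:
\begin{enumerate}[(i)]
\item If $\delta(\alpha)\le1-\theta$ and $\Gamma$ is cocompact, then $(\pi_\alpha(\gamma)k_z^{(\alpha)})_{\gamma\in\Gamma}$ is a frame for $A^2_\alpha$.
\item If $\delta(\alpha)\ge1+\theta$, then $(\pi_\alpha(\gamma)k_z^{(\alpha)})_{\gamma\in\Lambda_z}$ is a Riesz sequence.
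\end{enumerate}
If $r=1$, there is $R=R(\Omega)$ such that, for $R$-separated orbits, the frame property holds if and only if $\Gamma$ is cocompact and $\delta(\alpha)<1$, and the Riesz property holds if and only if $\delta(\alpha)>1$.
\end{theorem}

For a separated orbit, the critical weight is close to $n$. If $r\ge2$, then $\Omega$ is fibered by complex balls of dimension exactly $n$, and on each of them $A^2_\alpha$ is close to the Hardy space. The proof solves a Poisson equation along these fibers, with the discrepancy of the orbit as datum, and inserts the solution into a weighted Littlewood--Paley inequality.

Potentials of a discrepancy were used for sampling in one variable by Berndtsson and Ortega-Cerd\`a \cite{BO}. The weighted inequality is a variant of Uchiyama's lemma, cf.\ \cite{PTW}. The potential is controlled by Margulis' thickening argument, cf.\ \cite{KM}, and property (T) makes this control uniform in $\Gamma$.

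In rank one there is no property (T), and a different argument is used. Following \cite{Jones,CV}, it considers the von Neumann dimension of the span of the orbit. The new step is to differentiate this dimension with respect to $\alpha$ and to bound the derivative from both sides.

\subsection{Extensions and limitations}
In higher rank, the separation hypothesis can be traded for a generic choice of the point.

\begin{theorem}\label{thm:generic}
Let $r\ge2$ and $0<\theta<1$. Apart from finitely many conjugacy classes, every lattice $\Gamma\le G$ satisfies the following for every $\alpha>n$.
\begin{enumerate}[(i)]
\item If $\vol(G/\Gamma)d_{\pi_\alpha}\le1-\theta$, then $k_z^{(\alpha)}$ is cyclic for almost every $z\in\Omega$.
\item If $\vol(G/\Gamma)d_{\pi_\alpha}\ge1+\theta$, then $k_z^{(\alpha)}$ is separating for almost every $z\in\Omega$.
\end{enumerate}
\end{theorem}

Example \ref{ex} shows that ``almost every'' cannot be replaced by ``every''. It also shows that large covolume cannot replace separation in Theorems \ref{thm:cyclic} and \ref{thm:frame}. Whether $\theta=0$ is admissible for $r\ge2$ is not decided here. Reducible domains are not treated, and no explicit value of $R$ is given.

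\subsection*{Organization}
Section \ref{sec:eval} reformulates the problem in terms of an evaluation operator. Section \ref{sec:siegel} contains the estimates for holomorphic functions, and Section \ref{sec:pot} constructs the potentials. The main theorems are proved for $r\ge2$ in Section \ref{sec:higher}. The case $r=1$ is treated in Section \ref{sec:ball}, which relies only on Section \ref{sec:eval}.

\section{Evaluation operators associated to lattice orbits}\label{sec:eval}

\subsection{Bergman spaces}
The facts in this subsection can be found in \cite{FK90}. Let $h(x,w)$ be the Jordan triple determinant of the circled realization of $\Omega$, and put $h(x)=h(x,x)$. The measure $dm=h^{-n-1}dx$ is invariant, and Haar measure on $G$ is normalized so as to project to $m$. Then
\[
\|f\|_\alpha^2=d(\alpha)\int_\Omega|f|^2h^\alpha\,dm,\qquad d(\alpha):=d_{\pi_\alpha}=\Big(\int_\Omega h^\alpha\,dm\Big)^{-1},
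\]
and the reproducing kernel of $A^2_\alpha$ is $h(x,w)^{-\alpha}$. The function $d$ is smooth and increasing, and it has a simple zero at $n$:
\[
d_*:=\lim_{\alpha\downarrow n}\frac{d(\alpha)}{\alpha-n}\in(0,\infty).
\]
Let $\rho$ be the invariant distance. The function
\[
D(x,w):=\log\frac{|h(x,w)|^2}{h(x)h(w)}\ge0
\]
is $G$-invariant. It equals $2\sum_j\log\cosh t_j$ in Cartan coordinates, so it is Lipschitz for $\rho$.

\subsection{Lattice orbits}
Put $Z=\Gamma z$ and $V=|\Gamma_z|\vol(G/\Gamma)$, so that $\delta(\alpha)=Vd(\alpha)$. The symbol $\int_X$ stands for $|\Gamma_z|$ times the integral over a fundamental domain of $\Gamma$ in $\Omega$; thus $\int_Xdm=V$. If $\Phi\ge0$ is invariant under the diagonal action of $\Gamma$, unfolding gives the mass transport identities
\begin{align}
\int_X\int_\Omega\Phi(x,w)\,dm(w)\,dm(x)&=\int_X\int_\Omega\Phi(x,w)\,dm(x)\,dm(w)=:\iint\Phi,\label{eq:mt1}\\
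\int_X\sum_{\zeta\in Z}\Phi(\zeta,x)\,dm(x)&=\int_\Omega\Phi(z,x)\,dm(x).\label{eq:mt2}
\end{align}
By \eqref{eq:mt2}, if $Z$ is $R$-separated, then $V$ is at least the volume of a ball of radius $R/2$. Hence $V\to\infty$ as $R\to\infty$.

\begin{lemma}\label{lem:KS}
Let $\beta>n$. For every separated set $Z$, the matrix with entries $e^{-\beta D(\zeta,\zeta')/2}$ for $\zeta\ne\zeta'$ and zero diagonal is bounded on $\ell^2(Z)$. Its norm tends to $0$ as $R\to\infty$, uniformly over $R$-separated sets.
\end{lemma}
\begin{proof}
Replace the points of $Z$ by disjoint balls of a common radius, which can be taken to be $1$ if $R>2$. Since $D$ is Lipschitz, the norm is at most a constant times that of convolution by $e^{-\beta D/2}1_{\{\rho\ge R-2\}}$. The function $e^{-\beta D/2}$ lies in $L^q(G)$ for $2n/\beta<q<2$. Taking also $q\geq 1$, both claims follow from the Kunze--Stein inequality $\|f*g\|_2\le C_q\|f\|_q\|g\|_2$, see \cite{Cow78}.
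\end{proof}

It follows that the \emph{evaluation operator}
\[
E_\alpha:A^2_\alpha\to\ell^2(Z),\qquad E_\alpha f=\big(f(\zeta)h(\zeta)^{\alpha/2}\big)_{\zeta\in Z},
\]
is bounded. The group $G$ permutes the normalized kernels up to unimodular factors. Therefore $k_z^{(\alpha)}$ is cyclic exactly when $E_\alpha$ is injective. The frame property means that $E_\alpha$ is bounded below, and the Riesz property means that $E_\alpha^*$ is bounded below.

\begin{lemma}\label{lem:dictionary}
If $E_\alpha^*$ is injective, then $k_z^{(\alpha)}$ is $p_z$-separating. If $E_\alpha$ is bounded below, then $\Gamma$ is cocompact.
\end{lemma}
\begin{proof}
Let $T\in\pi_\alpha(\Gamma)''$. By \cite[Proposition 3.3]{CV}, there is $c\in\ell^2(\Gamma)$ with $Tf=\sum_\gamma c_\gamma\pi_\alpha(\gamma)f$ on the dense space of Bessel vectors. This space is invariant under $p_z$. Grouping the terms by cosets gives $c'\in\ell^2(\Lambda_z)$ with $Tp_zf=\sum_{\gamma\in\Lambda_z}c'_\gamma\pi_\alpha(\gamma)p_zf$ for all Bessel vectors $f$. If $Tk_z^{(\alpha)}=0$, then injectivity of $E_\alpha^*$ forces $c'=0$, so $Tp_z=0$.

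For the second claim, let $f$ be the normalized kernel at $x$. Then $\|E_\alpha f\|^2=\sum_\zeta e^{-\alpha D(x,\zeta)}$. Comparison with a tail of the convergent integral $\int e^{-\alpha D(x,\cdot)}dm$ shows that this tends to $0$ as $\rho(x,Z)\to\infty$.
\end{proof}

\subsection{Von Neumann dimensions}\label{sec:dim}
Identify $A^2_\alpha$ with the subspace $H_\alpha=h^{\alpha/2}A^2_\alpha$ of $L^2(m)$, which rescales the norm and turns $E_\alpha$ into restriction to $Z$. Let $K_\alpha$ and $Q_\alpha$ be the reproducing kernels of $\ker E_\alpha$ and of its orthogonal complement in $H_\alpha$. Let $P_\alpha$ be the matrix of the projection onto $\ker E^*_\alpha$. The moduli of these three kernels are $\Gamma$-invariant. Define
\[
\nu(\alpha)=\int_XK_\alpha(x,x)\,dm,\qquad \rk(\alpha)=\int_XQ_\alpha(x,x)\,dm,\qquad \nu^*(\alpha)=P_\alpha(z,z).
\]
Up to the factor $|\Gamma_z|$, these are the von Neumann dimensions of the kernel, the range and the cokernel of $E_\alpha$. Each of them vanishes only if the corresponding space is zero; in particular $\rk>0$.

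\begin{lemma}\label{lem:dim}
One has $\rk=\delta-\nu=1-\nu^*$. The functions $\nu$ and $\rk$ are non-decreasing and locally Lipschitz. At every point of differentiability,
\[
\nu'(\alpha)\ge\iint|K_\alpha|^2D,\qquad \rk'(\alpha)\ge\sum_{\zeta\in Z}|P_\alpha(\zeta,z)|^2D(\zeta,z).
\]
\end{lemma}
\begin{proof}
Since $K_\alpha(x,x)+Q_\alpha(x,x)=d(\alpha)$, it follows that $\nu+\rk=\delta$. Let $W$ be the partial isometry in the polar decomposition of $E_\alpha$, and let $(e_\zeta)$ be the standard basis of $\ell^2(Z)$. Applying \eqref{eq:mt2} to $|(W^*e_\zeta)(x)|^2$ gives $\rk=\|W^*e_z\|^2=1-\nu^*$.

For $\kappa>0$, put $g_x(w)=(h(x)h(w))^{\kappa/2}h(w,x)^{-\kappa}$. Then $g_x(x)=1$ and $|g_x|^2=e^{-\kappa D(x,\cdot)}$. The function $g_xK_\alpha(\cdot,x)$ lies in $\ker E_{\alpha+\kappa}$, and evaluating it at $x$ yields
\[
K_\alpha(x,x)^2\le K_{\alpha+\kappa}(x,x)\int_\Omega|K_\alpha(w,x)|^2e^{-\kappa D(x,w)}\,dm(w).
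\]
Using $s^2/t\ge2s-t$ and $K_\alpha(x,x)=\int|K_\alpha(\cdot,x)|^2dm$, one obtains
\[
\nu(\alpha+\kappa)-\nu(\alpha)\ge\iint|K_\alpha|^2(1-e^{-\kappa D}).
\]
Likewise, $\overline{g_z}P_\alpha(\cdot,z)$ lies in $\ker E^*_{\alpha-\kappa}$ when $\alpha-\kappa>n$, so
\[
\nu^*(\alpha-\kappa)-\nu^*(\alpha)\ge\sum_\zeta|P_\alpha(\zeta,z)|^2(1-e^{-\kappa D(\zeta,z)}).
\]
Thus $\nu$ and $\rk$ are non-decreasing. Their sum is smooth, so both are locally Lipschitz. Dividing by $\kappa$ and letting $\kappa\downarrow0$ gives the two inequalities.
\end{proof}

\section{Bergman spaces on Siegel domains}\label{sec:siegel}
In Sections \ref{sec:siegel}--\ref{sec:higher} it is assumed that $r\ge2$.

\subsection{The fibration by balls}
The following structure theory is standard, see \cite[Chapter III]{Sat} and \cite[Chapters VI--VII]{FK94}. The Cayley transform identifies $\Omega$ with a Siegel domain
\[
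\{x=(x_1,x_2):\mathbf b(x,x)\in\mathcal C\},\qquad \mathbf b(x,w)=\frac{x_1-\overline{w_1}}{2i}-\mathbf f(x_2,w_2).
\]
Here $\mathcal C$ is an irreducible symmetric cone of rank $r$ with Peirce multiplicity $a\ge1$, and $\mathbf f$ is a $\mathcal C$-positive Hermitian map. Let $\Delta_1,\dots,\Delta_r$ be the principal minors. Up to a factor $j(x)\overline{j(w)}$ with $j$ holomorphic and zero-free, $h(x,w)$ becomes $\Delta_r(\mathbf b(x,w))$. Such a factor is absorbed by a unitary multiplication operator and leaves $D$ unchanged. From now on, therefore,
\[
h(x,w)=\Delta_r(\mathbf b(x,w)),\qquad y(x,w)=\frac{\Delta_r(\mathbf b(x,w))}{\Delta_{r-1}(\mathbf b(x,w))},\qquad y(x)=y(x,x).
\]
The Iwasawa subgroup $S\le G$ acts simply transitively by affine maps. It is identified with $\Omega$ through the base point $o$, at which $h(o)=y(o)=1$. Then $m$ is a left Haar measure on $S$, and
\[
h(sx,sw)=h(s)h(x,w),\qquad y(sx,sw)=y(s)y(x,w),\qquad s\in S.
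\]

The Peirce decomposition for the last idempotent gives coordinates $x=(\tau,v,x')$, where $\tau\in\mathbb C$, $v\in\mathbb C^{n-1}$, and $x'$ ranges over a Siegel domain of rank $r-1$. They have the following properties.
\begin{enumerate}[(a)]
\item The functions $h(x,w)/y(x,w)$ and $y(x,w)-(\tau_x-\overline{\tau_w})/2i$ do not depend on $\tau_x,\tau_w$, and the first depends only on $x',w'$.
\item The fiber over $x'$ is convex and contains $(i,0,x')$. After a linear change of $v$ and the addition of a quadratic polynomial in $v$ to $\tau$, it becomes $\{y=\operatorname{Im}\tau-|v|^2>0\}$, a copy of the ball of dimension $n$. The measure $m$ disintegrates into the invariant measures $y^{-n-1}d\tau\,dv$ of the fibers.
\item The fibers are the cosets of a normal subgroup $S_1=N_1A_1$ of $S$. Here $A_1$ consists of the maps $a_T(\tau,v,x')=(T\tau,T^{1/2}v,x')$, $T>0$. The Lie algebra of the Heisenberg group $N_1$ is the sum of the eigenspaces of $\Ad a_T$ for $T^{1/2}$ and $T$. The remaining eigenvalues of $\Ad a_T$ are $1$, $T^{-1/2}$ and $T^{-1}$.
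\end{enumerate}
The point $xa_T$ arises from $x$ by adding $i(T-1)y(x)$ to $\tau$. In particular, right translation by $a_T$ multiplies $h$ and $y$ by $T$, and multiplies the measure of a set by $T^{-n}$.

\subsection{A weighted Littlewood--Paley inequality}
Equip each fiber with the K\"ahler metric of potential $-\log y$. Let $\partial$ be the fiberwise $(1,0)$-differential and $\cL=g^{j\bar k}\partial_j\bar\partial_k$ the fiberwise Laplacian. Both are left $S$-invariant. In the coordinates of (b),
\[
|\partial u|^2=4y^2|\partial_\tau u|^2+y\sum_{j=1}^{n-1}|W_ju|^2,\qquad W_j=\partial_{v_j}+2i\overline{v_j}\,\partial_\tau,\qquad \cL y^s=s(s-n)y^s.
\]

\begin{lemma}\label{lem:LP}
Let $\psi:\Omega\to\mathbb R$ be continuous, bounded above and smooth along the fibers, with $\cL\psi$ bounded below. Then every $f\in A^2_\alpha$ satisfies
\[
\int e^\psi\big(|\partial f+f\partial\psi|^2+|f|^2\cL\psi\big)h^\alpha\,dm\le\alpha(\alpha-n)\int e^\psi|f|^2h^\alpha\,dm.
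\]
\end{lemma}
\begin{proof}
The left integrand is $h^\alpha\cL u$, where $u=e^\psi|f|^2$. On almost every fiber, $uy^\alpha$ is integrable. On such a fiber, choose compactly supported cutoffs $0\le\chi_j\le1$ that equal $1$ on the ball of radius $j$ and have uniformly bounded gradients and Laplacians. Since $|\partial\log y|=1$, dominated convergence gives
\[
\int\chi_jy^\alpha\cL u=\int u\,\cL(\chi_jy^\alpha)\longrightarrow\alpha(\alpha-n)\int uy^\alpha .
\]
As $\cL u\ge-Cu$, Fatou's lemma applies to the left side. Integration over the base finishes the proof.
\end{proof}

\subsection{Differences of point evaluations}
The Bergman norm degenerates as $\alpha\downarrow n$, but the corresponding norm of $\partial_\tau f$ does not. Let $\cB_\beta$ be the space of holomorphic $g$ with
\[
\|g\|^2_{\cB_\beta}=4\int|g|^2y^2h^\beta\,dm<\infty.
\]
By Gindikin's theorem \cite{Gin}, see also \cite[Chapter 3]{CP}, the Bergman space for the measure $(\Delta_1^{s_1-s_2}\cdots\Delta_r^{s_r})(\mathbf b(x,x))\,dm(x)$ is non-zero if $s_j>n-(r-j)a/2$ for all $j$. The choice $(s_j)=(\beta,\dots,\beta,\beta+2)$ shows that $\cB_\beta\ne0$ for $\beta>n-1/2$.

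\begin{lemma}\label{lem:B}
For $\beta>n-1/2$, the reproducing kernel of $\cB_\beta$ is $c_\beta\,\partial_{\tau_x}\overline{\partial}_{\tau_w}h(x,w)^{-\beta}$. The constant $c_\beta$ is locally bounded away from $0$, and $c_n\le d_*$.
\end{lemma}
\begin{proof}
By $S$-covariance, the kernel is a positive multiple of $y^{-2}h^{-\beta}$ on the diagonal, and hence everywhere by polarization. By (a),
\[
\partial_{\tau_x}\overline\partial_{\tau_w}h^{-\beta}=\tfrac14\beta(\beta+1)y^{-2}h^{-\beta}.
\]
Multiplication by $h(\cdot,o)^{-\kappa}$ is a contraction $\cB_\beta\to\cB_{\beta+\kappa}$ that preserves values at $o$. Thus $\beta(\beta+1)c_\beta$ is non-decreasing.

Now let $\beta=n+\epsilon$ with $\epsilon>0$. On each $\tau$-line, the weight of $A^2_\beta$ is a multiple of $y^{\epsilon-1}$. The one-variable Paley--Wiener theorem therefore gives
\[
\|\partial_\tau f\|_{\cB_\beta}^2=\epsilon(\epsilon+1)\,d(\beta)^{-1}\|f\|_\beta^2,\qquad f\in A^2_\beta .
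\]
The closed subspace $\partial_\tau A^2_\beta$ contains all kernel functions of $\cB_\beta$, so it equals $\cB_\beta$. Hence $c_\beta=d(\beta)/(\epsilon(\epsilon+1))$, which tends to $d_*$ as $\epsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:local}
For $T>1$ and $\eta>0$, there is a compact set $\Sigma\subset S$ such that every holomorphic function $f$ on $\Omega$ satisfies
\[
|f(o)-f(a_T)|^2\le(1+\eta)\frac{d_*}{n}\int_\Sigma|\partial f|^2h^n\,dm.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} \emph{(Global inequality).} Suppose that $\int_\Omega|\partial f|^2h^ndm<\infty$, and put $g=\partial_\tau f$. On almost every fiber, the Paley--Wiener theorem gives $g=\int_0^\infty e^{i\lambda\tau}g_\lambda(v)\,d\lambda$ with $g_\lambda$ entire, and
\[
4\int y|g|^2\,d\tau\,dv=2\pi\int_0^\infty\lambda^{-2}\|g_\lambda\|_{(\lambda)}^2\,d\lambda .
\]
Here $\|\cdot\|_{(\lambda)}$ is the norm of $L^2(e^{-2\lambda|v|^2}dv)$.

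The function $W_jf$ is square-integrable for $d\tau\,dv$ and holomorphic in $\tau$, with $\tau$-derivative $W_jg$. Its transform is thus $(i\lambda)^{-1}(\partial_{v_j}-2\lambda\overline{v_j})g_\lambda$. Expansion in monomials shows that $\|(\partial_{v_j}-2\lambda\overline{v_j})g_\lambda\|^2_{(\lambda)}=2\lambda\|g_\lambda\|^2_{(\lambda)}$. Consequently,
\[
\int|W_jf|^2\,d\tau\,dv=2\pi\int_0^\infty\frac1{2\lambda}\,\lambda^{-2}\,2\lambda\|g_\lambda\|^2_{(\lambda)}\,d\lambda=4\int y|g|^2\,d\tau\,dv .
\]
All $n$ terms of $|\partial f|^2$ therefore contribute equally, and $\int_\Omega|\partial f|^2h^ndm=n\|g\|^2_{\cB_n}$.

By Lemma \ref{lem:B}, the functional $g\mapsto\int_o^{a_T}g\,d\tau$ on $\cB_n$ has squared norm $c_n\sigma_T(n)$, where
\[
\sigma_T(\beta):=1-2\Big(\frac{1+T}2\Big)^{-\beta}+T^{-\beta}.
\]
Since $\sigma_T(n)\le1$ and $c_n\le d_*$, the claimed inequality holds with $\Sigma=\Omega$ and $\eta=0$.

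\textbf{Step 2.} \emph{(Localization).} If no compact set works, there are holomorphic $f_j$ with
\[
|f_j(o)-f_j(a_T)|=1,\qquad\int_{\{\rho(o,\cdot)\le j\}}|\partial f_j|^2h^n\,dm\le\frac n{(1+\eta)d_*}.
\]
Subtracting $f_j(i,0,x')$ changes neither condition. The holomorphic functions $\partial_\tau f_j$ and $\partial_vf_j$ are bounded in $L^2_{\rm loc}$, and hence locally uniformly bounded. By (b), the same then holds for the $f_j$. A locally uniform limit of a subsequence contradicts Step 1.
\end{proof}

For a separated set $Z$ and $T>1$, define $U_\alpha:A^2_\alpha\to\ell^2(Z)$ by
\[
U_\alpha f(\zeta)=h(\zeta)^{\alpha/2}\big(f(\zeta)-f(\zeta a_T)\big).
\]
In contrast to $E_\alpha$, this operator is close to a multiple of a co-isometry uniformly down to $\alpha=n$.

\begin{proposition}\label{prop:near}
For fixed $T$, one has $\|U_\alpha U_\alpha^*-\sigma_T(\alpha)I\|\to0$ as $R\to\infty$, uniformly over $\alpha\in(n,n+1]$ and over $R$-separated sets $Z$.
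\end{proposition}
\begin{proof}
For $\beta\in\mathbb C$, consider the matrix
\[
M_\beta(\zeta,\zeta')=(h(\zeta)h(\zeta'))^{\beta/2}\sum_{j,k\in\{0,1\}}(-1)^{j+k}h(\zeta a_T^j,\zeta'a_T^k)^{-\beta}.
\]
Its entries are entire in $\beta$, its diagonal is $\sigma_T(\beta)$, and $M_\alpha=U_\alpha U_\alpha^*$.

Let $\beta>n-1/2$ be real. Then $c_\beta M_\beta$ is the Gram matrix of the functionals $g\mapsto h(\zeta)^{\beta/2}\int_\zeta^{\zeta a_T}g\,d\tau$ on $\cB_\beta$. Let $\Sigma$ be a compact neighborhood of the segment from $o$ to $a_T$. By the sub-mean value inequality and $S$-covariance, the squared modulus of each functional is at most $C\int_{\zeta\Sigma}|g|^2y^2h^\beta dm$. For large $R$ the sets $\zeta\Sigma$ are disjoint. So $\|M_\beta\|$ is bounded, uniformly in $Z$ and locally uniformly in $\beta$.

For complex $\beta$ with $\operatorname{Re}\beta>n-1/2$, use the Laplace representation \cite[Section VII.1]{FK94}
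\[
h(x,w)^{-\beta}=\frac1{\Gamma_{\mathcal C}(\beta)}\int_{\mathcal C}e^{-\langle\mathbf b(x,w),\lambda\rangle}\Delta_r(\lambda)^\beta\,d^*\lambda ,
\]
where $\Gamma_{\mathcal C}$ is the gamma function of the cone and $d^*\lambda$ its invariant measure. Each kernel $e^{-\langle\mathbf b(x,w),\lambda\rangle}$ is positive definite. The Cauchy--Schwarz inequality thus gives
\[
\|M_\beta\|\le\frac{\Gamma_{\mathcal C}(\operatorname{Re}\beta)}{|\Gamma_{\mathcal C}(\beta)|}\,\|M_{\operatorname{Re}\beta}\|.
\]

Take any sets $Z_j$ with separation tending to infinity, and any finitely supported unit vectors $u_j\in\ell^2(Z_j)$. The holomorphic functions $\beta\mapsto\langle M_\beta u_j,u_j\rangle-\sigma_T(\beta)$ are locally uniformly bounded on $\{\operatorname{Re}\beta>n-1/2\}$. For real $\beta>n$ they tend to $0$ by Lemma \ref{lem:KS}, because $|M_\beta(\zeta,\zeta')|\le C_{T,\beta}\,e^{-\beta D(\zeta,\zeta')/2}$. By Vitali's theorem they tend to $0$ uniformly on $[n,n+1]$. As $M_\alpha$ is self-adjoint, this proves the claim.
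\end{proof}

\subsection{Smoothing}
For $\omega\in C_c^\infty(S)$ and $T\ge1$, put
\[
\langle\omega\rangle=\int\omega(s^{-1})\,dm(s),\qquad \omega_T(s)=T^{-n}\omega(a_T^{-1}s).
\]
Then $\langle\omega_T\rangle=\langle\omega\rangle$.

\begin{lemma}\label{lem:smooth}
For $\eta>0$, there are real $\omega^\pm\in C_c^\infty(S)$ with $\omega^+\ge0$ and $|\langle\omega^\pm\rangle-1|\le\eta$ such that
\[
\int F\varphi\,\omega^-dm\le F(o)\le\int F\omega^+dm .
\]
This holds for all $F=|f|^2h^\alpha$ with $f$ holomorphic and $n\le\alpha\le n+1$, and for all measurable $\varphi$ with $1/2\le\varphi\le1$ on the support of $\omega^-$.
\end{lemma}
\begin{proof}
Fix $0\le\chi\in C_c^\infty(S)$ equal to $1$ on the unit ball around $o$. Cauchy's estimates give $|F(s)-F(o)|\le Ct\int F\chi\,dm$ whenever $\rho(o,s)\le t\le1/2$. Let $\omega^0$ be a smooth probability density supported in the ball of radius $t$. For small $t$, the functions $\omega^+=\omega^0+Ct\chi$ and $\omega^-=\omega^0-2Ct\chi$ have the required properties.
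\end{proof}

\section{Potentials associated to lattice orbits}\label{sec:pot}
Fix a smooth, compactly supported probability density $p$ on the fiber $S_1$ that is radial about $o$, and put
\[
\cP u(x)=\int_{S_1}u(xs)p(s)\,ds .
\]
Let $q$ be the Green function of $S_1$ with pole $o$, minus its $\cP$-average. Then $q$ is radial and integrable, non-negative by superharmonicity, and compactly supported by the mean value property. Since radial convolutions commute with $\cL$, the operator $\cG u(x)=\int_{S_1}u(xs)q(s)\,ds$ satisfies
\begin{equation}\label{eq:poisson}
\cL\cG u=\cP u-u .
\end{equation}
For real $\omega\in C_c^\infty(S)$ and a lattice orbit $Z$, define
\[
\mu_\omega(x)=\sum_{\zeta\in Z}\omega(\zeta^{-1}x),\qquad\overline\mu_\omega=\langle\omega\rangle/V .
\]

\subsection{Equidistribution along the fibers}
Since $G$ is simple of real rank at least two, there are $C,c_0,\ell>0$ such that every unitary representation $\pi$ of $G$ without invariant vectors satisfies
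\begin{equation}\label{eq:decay}
|\langle\pi(g)u,u'\rangle|\le Ce^{-c_0\rho(o,go)}\|u\|_{\ell}\|u'\|_\ell .
\end{equation}
Here $\|\cdot\|_\ell$ is the Sobolev norm of order $\ell$ for the stabilizer of $o$; see \cite{Cow79,CHH} and \cite[Section 3]{KS}.

\begin{proposition}\label{prop:equi}
For each $\omega$, there are $C,c,R_0>0$ such that all $R_0$-separated orbits $Z$ of all lattices satisfy
\[
|\cP^j\mu_\omega(x)-\overline\mu_\omega|\le C\min\{1,e^{C\rho(x,Z)-cj}\},\qquad x\in S,\ j\ge0 .
\]
\end{proposition}
\begin{proof}
Constants below may depend on $\omega$, but not on $\Gamma$ or $z$.

\textbf{Step 1.} \emph{(Mixing).} Regard $\check\omega(s)=\omega(s^{-1})$ as a function on $\Omega$, and put $\Psi(g)=\sum_\zeta\check\omega(g^{-1}\zeta)$. This is a smooth function on $\Gamma\backslash G$ with mean $\overline\mu_\omega$, and it restricts to $\mu_\omega$ on $S$. For large $R_0$, the summands have disjoint supports. Hence $\Psi$ and its left-invariant derivatives are uniformly bounded, which gives the first bound in the proposition. The support of $\Psi$ in $\Gamma\backslash G$ has volume at most $C/|\Gamma_z|$, so $\|\Psi\|_\ell\le C|\Gamma_z|^{-1/2}$.

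Let $b$ be a smooth probability density on $G$ supported in a fixed compact set. At each $g$, the number of non-zero terms in $\sum_{\gamma\in\Gamma}b(x^{-1}\gamma g)$ is at most
\[
\#\{\gamma\in\Gamma:\rho(\gamma z,z)\le2\rho(x,Z)+C\}\le C|\Gamma_z|e^{C\rho(x,Z)} .
\]
This sum therefore has Sobolev norm at most $C|\Gamma_z|^{1/2}e^{C\rho(x,Z)}\|b\|_{C^\ell}$ in $L^2(\Gamma\backslash G)$. Apply \eqref{eq:decay} on the orthogonal complement of the constants. The powers of $|\Gamma_z|$ cancel, and
\begin{equation}\label{eq:mix}
\Big|\int_Gb(g)\Psi(xgs)\,dg-\overline\mu_\omega\Big|\le Ce^{C\rho(x,Z)-c_0\rho(o,s)}\|b\|_{C^\ell},\qquad s\in S.
\end{equation}

\textbf{Step 2.} \emph{(Thickening).} Let $s=ua_T$ with $u\in N_1$ and $T\le1$, and put $L=\max\|\Ad u^{\pm1}\|$. Choose a complement $\mathfrak q$ of the Lie algebra of $S_1$ inside the sum of the eigenspaces of $\Ad a_T$ for $1,T^{-1/2},T^{-1}$. On $\mathfrak q$, the maps $\Ad a_T^{-1}$ are uniformly bounded for $T\le 1$.

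For $t\le t_0/L$, with $t_0$ a small constant, let $b$ be the density of $s_0u\exp(Y)u^{-1}$. Here $s_0$ has density $p$, and $Y/t$ is independent of $s_0$ with a fixed smooth density in the unit ball of $\mathfrak q$. Then $b$ is supported in a fixed compact set. The map $(s',Y)\mapsto s'\exp Y$ is a left $S_1$-equivariant chart for small $Y$, and right translation by $u^{\pm1}$ changes left-invariant $C^\ell$-norms by at most a power of $L$. Thus $\|b\|_{C^\ell}\le Ct^{-C}$.

Moreover, $\Psi(xs_0u\exp(Y)a_T)=\Psi(xs_0s)+O(t)$. Also $\rho(o,s)\ge c|\log T|$, because $\log y$ is a homomorphism on $S$ and hence Lipschitz. Take $t=t_0T^{c_1}$ with $c_1>0$ small. Then \eqref{eq:mix} gives
\begin{equation}\label{eq:thick}
\Big|\int_{S_1}\mu_\omega(xs_0s)p(s_0)\,ds_0-\overline\mu_\omega\Big|\le Ce^{C\rho(x,Z)}T^{c_1}\qquad\text{whenever }L\le T^{-c_1}.
\end{equation}

\textbf{Step 3.} \emph{(Random walk).} The number $\cP^{j+1}\mu_\omega(x)$ is the expectation of the integral in \eqref{eq:thick} for $s=s_1\cdots s_j$, where the $s_i$ are independent with density $p$. Put $T_i=y(s_1\cdots s_i)$. Since $\cL y^{1/2}<0$, one has $\mathbb E\,T_i^{1/2}=\vartheta^i$ with $\vartheta<1$. Fix a small $\kappa>0$. By Markov's inequality, outside an event of probability at most $Ce^{-cj}$,
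\[
T_j\le\vartheta^j\qquad\text{and}\qquad\max_{i\le j}T_i\le e^{\kappa j}.
\]
The $N_1$-component of $s$ is $\prod_ia_{T_{i-1}}u_ia_{T_{i-1}}^{-1}$, with the $u_i$ in a fixed compact set. As $N_1$ is unipotent, $L\le C(je^{\kappa j})^C$. This is at most $T_j^{-c_1}$ if $\kappa$ is small and $j$ is large. Use \eqref{eq:thick} outside the exceptional event and the boundedness of $\Psi$ on it.
\end{proof}

\subsection{Bounds for the potentials}
In the cusps of $\Gamma\backslash\Omega$ the potentials need not be bounded. An upper bound will suffice, and it follows from a maximum principle.

\begin{proposition}\label{prop:pot}
Let $\langle\omega\rangle>0$. There is $C_\omega$ such that the following holds for every $T\ge1$ and every compact $\Sigma\subset S$, once $R$ is large enough. If $Z$ is an $R$-separated lattice orbit, $\mu=\mu_{\omega_T}$ and $\overline\mu=\overline\mu_\omega$, then the functions
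\[
u_\lambda=\sum_{j\ge0}\lambda^j(\cP^j\mu-\overline\mu),\qquad0<\lambda\le1,
\]
are continuous and smooth along the fibers, and
\[
|u_\lambda|\le C_\omega T^{-n}\ \text{ on }Z\Sigma,\qquad -C'(1+\rho(\cdot,Z))\le u_\lambda\le C_\omega T^{-n}\ \text{ on }\Omega .
\]
The constant $C'$ depends only on $\omega$ and $T$.
\end{proposition}
\begin{proof}
Proposition \ref{prop:equi}, applied to $\omega_T$, gives locally uniform convergence and the lower bound. Smoothness along the fibers follows from the identity
\begin{equation}\label{eq:res}
u_\lambda=\mu-\overline\mu+\lambda\cP u_\lambda .
\end{equation}
The random walk $\log T_i$ of the previous proof has negative drift. Its expected number of visits to a bounded interval is therefore bounded, uniformly in the starting point. Hence $C_1=\sup\sum_j\cP^j|\omega|$ is finite, and $\sum_j\cP^j|\omega_T|\le C_1T^{-n}$.

Enlarge $\Sigma$ so that it contains the support of $\omega_T$. By Proposition \ref{prop:equi}, there is $J$, independent of $Z$, such that the terms with $j\ge J$ contribute at most $T^{-n}$ on $Z\Sigma$. For large $R$, one has $J\overline\mu\le T^{-n}$, and $\cP^j\mu(\zeta s)=\cP^j\omega_T(s)$ for $j<J$, $\zeta\in Z$ and $s\in\Sigma$. This proves the bound on $Z\Sigma$ with $C_\omega=C_1+2$.

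For $\lambda<1$, the function $u_\lambda$ is bounded, and \eqref{eq:res} gives $u_\lambda\le\lambda\sup u_\lambda$ outside $Z\Sigma$. Hence $\sup u_\lambda\le C_\omega T^{-n}$. Letting $\lambda\uparrow1$ covers the remaining case.
\end{proof}

\section{Density conditions in higher rank}\label{sec:higher}
Fix $0<\theta<1$, and write $F=|f|^2h^\alpha$ and $\epsilon=\alpha-n$. The parameters below are chosen in the order $\eta,\omega,T,\Sigma,R$, with $\eta$ small in terms of $\theta$. Constants implied in $O(\eta)$ depend only on $\Omega$.

\subsection{Riesz sequences}

\begin{proposition}\label{prop:riesz}
If $R$ is large enough, $Z$ is an $R$-separated lattice orbit and $\delta(\alpha)\ge1+\theta$, then $E_\alpha^*$ is bounded below.
\end{proposition}
\begin{proof}
For $\alpha>n+1$, Lemma \ref{lem:KS} with $\beta=n+1$ gives $\|E_\alpha E_\alpha^*-I\|\le1/2$. So assume that $\alpha\le n+1$.

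Take $\omega=\omega^+$ from Lemma \ref{lem:smooth}. Choose $T$ with $C_\omega T^{-n}\le\eta^4$ and $\sigma_T\ge1-\eta$ on $[n,n+1]$. In the notation of Proposition \ref{prop:pot}, put $\lambda=1-\overline\mu/\eta^2$, which lies in $(0,1)$ for large $R$. Then
\[
u:=\sum_{j\ge0}\lambda^j\cP^j\mu=u_\lambda+\eta^2\qquad\text{satisfies}\qquad0\le u\le\eta^2+\eta^4 .
\]
The function $\psi=-\eta^{-1}\cG u$ is thus $O(\eta)$. By \eqref{eq:poisson},
\[
\eta\cL\psi=u-\cP u=\mu-(1-\lambda)\cP u\ge\mu-(1+\eta^2)\overline\mu .
\]
Lemma \ref{lem:LP} and the boundedness of $\epsilon/d(\alpha)$ now yield
\[
\int F\mu\,dm\le(1+O(\eta))\Big(\frac1V+\eta\alpha\epsilon\Big)\int F\,dm\le\Big(\frac1{1+\theta}+O(\eta)\Big)\|f\|_\alpha^2 .
\]
On the other hand, Lemma \ref{lem:smooth}, applied to the functions $F(\zeta a_T\,\cdot)$, gives
\[
\int F\mu\,dm\ge T^{-n}\sum_\zeta F(\zeta a_T)=T^\epsilon\|(E_\alpha-U_\alpha)f\|^2 .
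\]
Therefore $\|E_\alpha-U_\alpha\|^2\le(1+\theta)^{-1}+O(\eta)$. By Proposition \ref{prop:near}, $U_\alpha U_\alpha^*\ge1-2\eta$ for large $R$. For small $\eta$, the triangle inequality shows that $E_\alpha^*$ is bounded below.
\end{proof}

\subsection{Cyclic vectors and frames}

\begin{proposition}\label{prop:sampling}
There are $R$ and $C$ such that, if $Z$ is an $R$-separated lattice orbit and $\delta(\alpha)\le1-\theta$, then
\[
\int_\Omega e^{-C\rho(\cdot,Z)}|f|^2h^\alpha\,dm\le CV\|E_\alpha f\|^2,\qquad f\in A^2_\alpha .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} \emph{(The weight).} Take $\omega=\omega^-$ from Lemma \ref{lem:smooth}, and choose $T>1$ with $\|q\|_1C_\omega T^{-n}\le\eta^2$. Let $\Sigma$ be as in Proposition \ref{prop:local} and contain the support of $\omega_T$. For large $R$, the sets $\zeta\Sigma$ are disjoint. Put $\phi=\cG u_1$. Proposition \ref{prop:pot}, applied to $\Sigma\cdot\operatorname{supp}q$, together with \eqref{eq:poisson} and \eqref{eq:res}, gives
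\[
\cL\phi=\overline\mu-\mu,\qquad|\phi|\le\eta^2\text{ on }Z\Sigma,\qquad-C(1+\rho(\cdot,Z))\le\phi\le\eta^2\text{ on }\Omega .
\]
Let $M=(1-\theta/2)n/d_*$. Choose a smooth convex function $\Theta:\mathbb R\to\mathbb R$ with $\Theta(0)=0$, with $\Theta'=M+O(\eta)$ everywhere, and with $\Theta''=4M^2/\eta$ on $[-\eta^2,\eta^2]$. For $\psi=\Theta(\phi)$,
\[
\cL\psi=\Theta'(\phi)(\overline\mu-\mu)+\Theta''(\phi)|\partial\phi|^2 .
\]
On $Z\Sigma$ one has $\Theta''(\phi)|\partial\phi|^2\ge\eta^{-1}|\partial\psi|^2$, and therefore
\[
|\partial f+f\partial\psi|^2+|f|^2\Theta''(\phi)|\partial\phi|^2\ge(1-\eta)|\partial f|^2 .
\]
Elsewhere the left side is non-negative. Put $\mathcal E=\int_{Z\Sigma}|\partial f|^2h^\alpha dm$, which is finite by Lemma \ref{lem:LP} with zero weight. Lemma \ref{lem:LP} with the weight $\psi$ gives
\begin{equation}\label{eq:main}
(1-O(\eta))\,\mathcal E+\int e^\psi F\big(\Theta'(\phi)\overline\mu-\alpha\epsilon\big)\,dm\le\int e^\psi\Theta'(\phi)F\mu\,dm .
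\end{equation}

\textbf{Step 2.} \emph{(The left side).} Since $d(\alpha)\le1/V$, the number $\epsilon$ tends to $0$ as $R\to\infty$. For large $R$, it follows that $T^\epsilon=1+O(\eta)$, that $h^\epsilon=1+O(\eta)$ on $\Sigma$, and that
\[
\alpha\epsilon=\Big(\frac n{d_*}+O(\eta)\Big)\frac{\delta(\alpha)}V .
\]
As $\overline\mu=(1+O(\eta))/V$ and $\delta(\alpha)\le1-\theta$, this yields
\begin{equation}\label{eq:gain}
\Theta'(\phi)\overline\mu-\alpha\epsilon\ge\frac{\theta n}{4d_*V}.
\end{equation}

\textbf{Step 3.} \emph{(The right side).} On $Z\Sigma$ one has $e^\psi\Theta'(\phi)=M+O(\eta)$. By Lemma \ref{lem:smooth}, the right side of \eqref{eq:main} is therefore at most
\[
(M+O(\eta))\sum_\zeta h(\zeta)^\alpha|f(\zeta a_T)|^2\le(M+O(\eta))\|U_\alpha f\|^2+C\eta^{-1}\|E_\alpha f\|^2 .
\]
Proposition \ref{prop:local}, applied to each $f(\zeta\,\cdot)$, gives $\|U_\alpha f\|^2\le(d_*/n+O(\eta))\,\mathcal E$. The first term is thus at most $(1-\theta/2+O(\eta))\,\mathcal E$, and it is absorbed by the left side of \eqref{eq:main}. By \eqref{eq:gain}, it follows that $\int e^\psi F\,dm\le CV\|E_\alpha f\|^2$. Finally, $\psi\ge-C(1+\rho(\cdot,Z))$.
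\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cyclic} and \ref{thm:frame} for $r\ge2$]
If $\delta(\alpha)\le1-\theta$, then $E_\alpha$ is injective by Proposition \ref{prop:sampling}. If $\Gamma$ is also cocompact, then $\rho(\cdot,Z)$ is bounded, so $E_\alpha$ is bounded below. Part (ii) of both theorems follows from Proposition \ref{prop:riesz} and Lemma \ref{lem:dictionary}.
\end{proof}

\subsection{Generic points}
The passage from one point to almost all points rests on the plurisubharmonicity of the logarithm of the Fuglede--Kadison determinant, an observation that goes back to Brown \cite{Brown}.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $R$ be as in Propositions \ref{prop:riesz} and \ref{prop:sampling}. By \cite[Theorem 1.5]{ABB}, the relative volume of the $R$-thin part of $\Gamma\backslash\Omega$ tends to $0$ along any sequence of pairwise non-conjugate lattices. Apart from finitely many conjugacy classes, there is thus a point $z$ with trivial stabilizer and $R$-separated orbit $Z$.

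For $w\in\Omega$, define $B_w:A^2_\alpha\to\ell^2(\Gamma)$ by $B_wf=((\pi_\alpha(\gamma)^*f)(w))_\gamma$. By the sub-mean value inequality, $B_w$ is locally uniformly bounded, and so it is holomorphic in $w$. It intertwines $\pi_\alpha|_\Gamma$ with the twisted regular representation. Both modules have finite von Neumann dimension, so the commutant of their direct sum has a canonical finite faithful trace $\Tr$.

For $t>0$, put
\[
\ell_t(w)=\Tr\log(t+B_w^*B_w),\qquad\ell^*_t(w)=\Tr\log(t+B_wB_w^*),
\]
computed on $A^2_\alpha$ and on $\ell^2(\Gamma)$, respectively. These functions differ by a constant. They are plurisubharmonic, because along any complex line
\[
\partial\bar\partial\ell_t=t\Tr\big((t+B^*B)^{-1}(B')^*(t+BB^*)^{-1}B'\big)\ge0 .
\]
Each of the decreasing limits $\ell_0$ and $\ell_0^*$ is therefore either identically $-\infty$ or finite almost everywhere. Finiteness of $\ell_0(w)$ forces $B_w$ to be injective, and finiteness of $\ell_0^*(w)$ forces $B_w^*$ to be injective. In the latter case $\Gamma_w$ is trivial, and Lemma \ref{lem:dictionary} applies. It thus suffices to check finiteness at $w=z$.

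In case (ii), $B_zB_z^*$ is invertible by Proposition \ref{prop:riesz}. In case (i), Proposition \ref{prop:sampling} gives $B_z^*B_z\ge\mathcal T_\varphi$, where $\mathcal T_\varphi$ is the Toeplitz operator with symbol $\varphi=c\,e^{-C\rho(\cdot,Z)}$ for some $c>0$. The logarithm is operator monotone and operator concave, so
\[
\ell_t(z)\ge\Tr\mathcal T_{\log(t+\varphi)}=d(\alpha)\int_X\log(t+\varphi)\,dm\ge d(\alpha)\int_X\log\varphi\,dm .
\]
It remains to see that $\rho(\cdot,Z)$ is integrable on $X$. Apply \eqref{eq:decay} to the mean-zero parts of the indicators of $\{\rho(\cdot,Z)\le1\}$ and $\{\rho(\cdot,Z)>s+1\}$, with $\rho(o,go)=s$. The correlation of the two indicators vanishes, so the measure of the second set decays exponentially in $s$.
\end{proof}

\begin{example}\label{ex}
Let $\Omega$ be the Siegel upper half-space of degree two, so that $n=2$. Let $\Gamma_N\le G$ be generated by the images of the principal congruence subgroup of level $N$ in $\mathrm{Sp}_4(\mathbb Z)$ and of $\mathrm{SL}_2(\mathbb Z)\times\{1\}$. The covolume of $\Gamma_N$ tends to infinity with $N$.

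The orbit of $z=\operatorname{diag}(2i,i)$ contains the points $\operatorname{diag}(\gamma\cdot2i,i)$ for $\gamma\in\mathrm{PSL}_2(\mathbb Z)$. Their kernels have the same Gram matrix as the kernels of weight $\alpha$ along the orbit of $2i$ in the upper half-plane. For that orbit, $\delta(\alpha)=(\alpha-1)/12$, see \cite{Jones}. Every $\ell^2$-relation among these kernels is also a relation for $\Gamma_Nz$. By Lemma \ref{lem:dim}, the orbit $\Gamma_Nz$ therefore satisfies
\[
\rk(\alpha)=1-\nu^*(\alpha)\le\frac{\alpha-1}{12}\le\frac16,\qquad 2<\alpha\le3 .
\]
For large $N$, its function $\delta$ takes both values $1/2$ and $2$ on $(2,3]$. At the first of these weights the kernel is not cyclic. At the second it does not generate a Riesz sequence.
\end{example}

\section{Density conditions on the ball}\label{sec:ball}
Now let $\Omega$ be the unit ball of $\mathbb C^n$. Then $h(x,w)=1-\langle x,w\rangle$ and $\rho(0,w)=\operatorname{artanh}|w|$, so $D=2\log\cosh\rho$. A ball of radius $t$ has volume $O(e^{2nt})$. The notation of Section \ref{sec:dim} is used throughout.

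\subsection{Two differential inequalities}
Let $n<\alpha<n+1$ be a point at which $\rk$ is differentiable. Constants in this subsection depend only on $n$. For $x,\xi\in\Omega$, the bounded holomorphic function
\[
\psi_{x,\xi}(w)=\Big(\frac{h(w,x)h(\xi)}{h(w,\xi)h(\xi,x)}\Big)^\alpha
\]
satisfies $\psi_{x,\xi}(\xi)=1$ and
\begin{equation}\label{eq:psi}
|\psi_{x,\xi}(w)|^2=e^{-\alpha(D(x,\xi)+D(\xi,w)-D(x,w))}.
\end{equation}

\begin{proposition}\label{prop:upper}
If $\nu(\alpha)>0$, then $\rk'(\alpha)\le C\rk(\alpha)$.
\end{proposition}
\begin{proof}
Write $K=K_\alpha$ and $Q=Q_\alpha$. Since $\psi_{x,\xi}K(\cdot,x)\in\ker E_\alpha$,
\[
|K(\xi,x)|^2\le K(\xi,\xi)\int_\Omega|K(w,x)|^2|\psi_{x,\xi}(w)|^2\,dm(w).
\]
By hypothesis, $K(\xi,\xi)>0$ almost everywhere. Divide by $K(\xi,\xi)$ and integrate over $(x,\xi)$. As $\int|K(\xi,x)|^2dm(x)=K(\xi,\xi)$, identity \eqref{eq:mt1} gives
\begin{equation}\label{eq:V}
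V\le\iint|K|^2\Phi,\qquad\Phi(x,w):=\int_\Omega|\psi_{x,\xi}(w)|^2\,dm(\xi).
\end{equation}
The function $\Phi$ is $G$-invariant, and expansion in homogeneous polynomials gives
\[
\Phi(0,w)=\frac1{d(2\alpha)}\sum_{k\ge0}\frac{(\alpha)_k^2}{k!\,(2\alpha)_k}|w|^{2k}.
\]
By Stirling's formula, the $k$-th coefficient is $\lambda/k+O(k^{-2})$, where $\lambda=\lambda(\alpha)\ge1/C$. Since $D(0,w)=\sum_{k\ge1}|w|^{2k}/k$, it follows that $\Phi=\lambda D+\Phi_0$ with $|\Phi_0|\le C$.

The kernel $J=K+Q$ of $H_\alpha$ satisfies $|J|^2=d(\alpha)^2e^{-\alpha D}$. From \eqref{eq:psi}, and by differentiating $\int e^{-\alpha D(x,\cdot)}dm=1/d(\alpha)$, one finds
\[
\iint|J|^2\Phi=V,\qquad\iint|J|^2D=\delta'(\alpha).
\]
Subtract the first identity from \eqref{eq:V} and use Lemma \ref{lem:dim}:
\[
0\le\lambda\big(\nu'(\alpha)-\delta'(\alpha)\big)+\iint\big(|Q|^2-2\operatorname{Re}Q\overline J\big)\Phi_0 .
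\]
The first term equals $-\lambda\rk'(\alpha)$, and $\iint|Q|^2=\rk(\alpha)$. Moving $x$ to $0$ and averaging over rotations shows that
\[
\int_\Omega Q(w,x)\overline{J(w,x)}\,\Phi_0(x,w)\,dm(w)=Q(x,x)\,d(\alpha)\int_\Omega\Phi_0(0,\cdot)h^\alpha\,dm ,
\]
which has modulus at most $\|\Phi_0\|_\infty Q(x,x)$. Hence $\lambda\rk'(\alpha)\le3\|\Phi_0\|_\infty\rk(\alpha)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\nu^*(\alpha)>0$ and $Z$ is $R$-separated with $R\ge1$, then $\rk'(\alpha)\ge C^{-1}R\,\rk(\alpha)$.
\end{proposition}
\begin{proof}
After conjugating $\Gamma$, assume that $z=0$, and write $P=P_\alpha$. For $\zeta\in Z\setminus\{0\}$, put
\[
\psi_\zeta(w)=|\zeta|^{-2}\langle w,\zeta\rangle\psi_{0,\zeta}(w),
\]
so that $\psi_\zeta(\zeta)=1$ and $\psi_\zeta(0)=0$. The sequence $\overline{\psi_\zeta}P(\cdot,0)$ lies in $\ker E_\alpha^*$. Evaluating it at $\zeta$ gives
\[
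|P(\zeta,0)|^2\le\nu^*(\alpha)\sum_{w\in Z\setminus\{0\}}|P(w,0)|^2|\psi_\zeta(w)|^2 .
\]
The left sides add up to $\nu^*(1-\nu^*)=\nu^*\rk$. Therefore
\[
\rk(\alpha)\le\sum_{w\in Z\setminus\{0\}}|P(w,0)|^2\sum_{\zeta\in Z\setminus\{0\}}|\psi_\zeta(w)|^2 .
\]
By Lemma \ref{lem:dim}, it remains to bound the inner sum by $CD(0,w)/R$.

By \eqref{eq:psi} and the Gromov hyperbolicity of $\Omega$, one has $|\psi_\zeta(w)|^2\le Ce^{-4n\rho(\zeta,[0,w])}$. Since $\rho(0,w)\ge R$, the geodesic $[0,w]$ splits into at most $4\rho(0,w)/R$ segments $I$ of length at most $R/3$. At most one point of $Z$ has distance less than $R/3$ from a given $I$, and at most $CRe^{2nt}$ points have distance at most $t$. Hence
\[
\sum_{\zeta\in Z}e^{-4n\rho(\zeta,I)}\le1+CRe^{-2nR/3}\le C .
\]
Summing over the segments and using $\rho(0,w)\le CD(0,w)$ finishes the proof.
\end{proof}

\subsection{Density conditions for Bergman kernels}

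\begin{proof}[Proof of Theorem \ref{thm:cyclic} for $r=1$]
Choose $R$ so large that $\delta(n+1)>1$ and that the conclusions of Propositions \ref{prop:upper} and \ref{prop:lower} are incompatible. The set of $\alpha\in(n,n+1)$ at which both $\nu$ and $\nu^*$ are positive is open. It contains no point of differentiability of $\rk$, so it is empty.

For $\alpha$ slightly below $n+1$, one has $\nu\ge\delta-1>0$, and hence $\nu^*=0$. By monotonicity, $\nu^*$ vanishes at all larger weights as well. Thus $\nu\nu^*=0$ everywhere, that is,
\begin{equation}\label{eq:rank}
\rk(\alpha)=\min\{1,\delta(\alpha)\},\qquad\alpha>n .
\end{equation}
So $E_\alpha$ is injective if $\delta(\alpha)\le1$, and $E^*_\alpha$ is injective if $\delta(\alpha)\ge1$. Lemma \ref{lem:dictionary} completes the proof.
\end{proof}

The stable statements follow by the classical device of localizing with peak functions at the cost of a small change in the weight, cf.\ \cite{Seip,JMT}.

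\begin{proof}[Proof of Theorem \ref{thm:frame} for $r=1$]
Let $R$ be as in the previous proof. For $\kappa>0$, put
\[
g_\xi(x)=\Big(\frac{h(\xi)}{h(x,\xi)}\Big)^{n+\kappa}\Big(\frac{h(x)}{h(\xi)}\Big)^{\kappa/2}.
\]
Then $g_\xi(\xi)=1$ and $g_\xi H_\beta\subset H_{\beta+\kappa}$. The Forelli--Rudin estimate \cite[Proposition 1.4.10]{Rudin} gives the first of the bounds
\begin{equation}\label{eq:FR}
\int_\Omega|g_\xi(x)|^2\,dm(\xi)\le C_\kappa,\qquad\sum_{\zeta\in Z}|g_\zeta(x)|^2\le C_\kappa,\qquad x\in\Omega .
\end{equation}
The second follows from the first, because $Z$ is separated and $\log|g_\xi(x)|$ is Lipschitz in $\xi$, uniformly in $x$.

Suppose that $\delta(\alpha)>1$, and choose $\kappa$ with $\delta(\alpha-\kappa)>1$. By \eqref{eq:rank}, $E_{\alpha-\kappa}$ has dense range. Given $\eta>0$, translation by $\Gamma$ provides functions $f_\zeta\in H_{\alpha-\kappa}$ of equal norm with $\|f_\zeta|_Z-e_\zeta\|^2\le\eta$. For $c\in\ell^2(Z)$, put $Lc=\sum_\zeta c_\zeta g_\zeta f_\zeta$. By \eqref{eq:FR} and the Cauchy--Schwarz inequality, $L:\ell^2(Z)\to H_\alpha$ is bounded and $\|E_\alpha L-I\|^2\le C_\kappa\eta$. For small $\eta$, the operator $E_\alpha$ is thus surjective, which is the Riesz property.

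Suppose that $\delta(\alpha)<1$ and that $\Gamma$ is cocompact. Choose $\kappa$ with $\delta(\alpha+\kappa)<1$. By \eqref{eq:rank}, the kernels at the points of $Z$ span a dense subspace of $H_{\alpha+\kappa}$. By compactness and $\Gamma$-invariance, for each $\eta>0$ there is $C_\eta$ with
\[
|f(\xi)|^2\le C_\eta\|f|_Z\|^2+\eta\|f\|^2,\qquad\xi\in\Omega,\ f\in H_{\alpha+\kappa}.
\]
Apply this to $g_\xi f$ with $f\in H_\alpha$, and integrate over $\xi$. By \eqref{eq:FR},
\[
\|f\|^2\le C_\kappa C_\eta\|f|_Z\|^2+C_\kappa\eta\|f\|^2 .
\]
For small $\eta$, this is the lower frame bound.

For the necessity statements, Theorem \ref{thm:CV} and Lemma \ref{lem:dictionary} leave only the case $\delta(\alpha)=1$. Then both $E_\alpha$ and $E_\alpha^*$ are injective, so either property would make the Gram matrix of the normalized kernels invertible. Its entries are $e^{\alpha\varphi(\zeta,\zeta')}$, where $\operatorname{Re}\varphi=-D/2$ and $|\operatorname{Im}\varphi|\le\pi/2$. By Lemma \ref{lem:KS}, it is norm continuous in $\alpha$. It would therefore remain invertible at slightly smaller weights. This is impossible, since $\nu^*=1-\delta>0$ there.
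\end{proof}

\end{document}
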